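\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frs}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gtwo}{\mathrm G_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Compact indefinite Calabi-Yau manifolds with full holonomy]{Compact indefinite Calabi-Yau manifolds with full holonomy and their exceptional analogues}
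\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\SU(p,q)$ is the holonomy group of a compact pseudo-Riemannian manifold for all $p,q\geq 1$. When $p+q\geq3$ we obtain infinitely many homotopy types. The examples are families of complex tori modelled on a pseudo-K\"ahler nilmanifold with a strongly non-nilpotent complex structure. A deformation of the split form of this nilmanifold yields compact manifolds with holonomy $\Spin(4,3)$ and $\Spin(7,\C)$. We also find hypersymplectic tori with holonomy $\Sp(2n,\R)$ for every $n$. As a consequence, every irreducible holonomy group with a parallel spinor occurs on a compact manifold, with the possible exception of the non-compact groups $\Sp(p,q)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper deals with the existence of \emph{compact} pseudo-Riemannian manifolds with special holonomy. Starting from Berger's classification \cite{Berger}, Baum and Kath \cite{BK} showed that a simply connected, irreducible, non-locally symmetric pseudo-Riemannian spin manifold has a non-zero parallel spinor exactly when its holonomy group is one of
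\begin{equation}\label{list}
\begin{gathered}
\SU(p,q),\quad \Sp(p,q),\quad \Gtwo,\quad \Gtwo^*,\quad \Gtwo^{\C},\\
\Spin(7),\quad \Spin(4,3),\quad \Spin(7,\C).
\end{gathered}
\end{equation}
All these groups are taken to be connected. They force the metric to be Ricci-flat, and they all occur locally \cite{Bryant,Bryant2}. The compact realization problem asks which of them occur on a compact manifold. Our first goal is to solve this problem for the Calabi-Yau groups $\SU(p,q)$ in every signature.

In the positive definite case the answer is due to Yau \cite{Yau} for $\SU(n)$, to Beauville \cite{Beauville} for $\Sp(n)$, and to Joyce \cite{Joyce} for $\Gtwo$ and $\Spin(7)$. Their results rest on elliptic equations, and ellipticity is lost in indefinite signature. Fino and Luj\'an \cite{FL} found a compact nilmanifold with holonomy $\Gtwo^*$. To our knowledge, no other non-compact group in \eqref{list} has been shown to be the holonomy group of a compact manifold.

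Many compact Ricci-flat pseudo-K\"ahler manifolds are available, among them the surfaces of \cite{Petean,Kamada} and the nilmanifolds of \cite{CFU,FPPS}. The closest work to ours is that of Latorre and Ugarte \cite{LU21,LU24}, who discovered that such metrics can be compatible with non-nilpotent complex structures. In \cite{LU24} they classify these structures in real dimension eight, distinguishing whether or not the center contains a $J$-invariant subspace. In Section~\ref{sec:nil} we observe that this distinction governs the holonomy. A $J$-invariant central subspace consists of parallel vector fields, whereas the only example in their classification without such a subspace has holonomy $\SU(2,2)$ or $\SU(3,1)$ (Theorem~\ref{thm:dim8}).

That example is, locally, a holomorphic family of flat indefinite fibres over a curve, in which no complex direction stays constant. In Section~\ref{sec:SU} we prove that this property alone forces a Ricci-flat metric of the same shape to have full holonomy. We then build compact families of this kind over hyperelliptic curves, which settles the case $p+q\geq3$ (Theorem~\ref{thm:SU}). The local form of the metric is the semi-flat ansatz of \cite{GSVY} with an indefinite period matrix. The underlying complex manifolds are of the type studied by Blanchard, Calabi and Sommese \cite{Blanchard,Calabi,Sommese}.

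The remaining group $\SU(1,1)\cong\Sp(2,\R)$ is treated in Section~\ref{sec:Sp}. There we show, more generally, that $T^{4n}$ carries a hypersymplectic metric \cite{Hitchin} with holonomy $\Sp(2n,\R)$ (Theorem~\ref{thm:Sp}).

Our second goal concerns the exceptional groups. In Section~\ref{sec:Spin} we deform the split form of the Latorre--Ugarte example so that its Cayley form stays closed while its fundamental form does not. This gives $8$-dimensional nilmanifolds with holonomy $\Spin(4,3)$ (Theorem~\ref{thm:Spin}), and the complex groups follow by complexification. Theorem~\ref{thm:main} collects the results. The groups $\Sp(p,q)$ with $pq\neq0$ are the only ones in \eqref{list} that we leave open.

\section{Holonomy of pseudo-K\"ahler nilmanifolds}\label{sec:nil}

\noindent In this section we explain how holonomy algebras will be computed, and we apply the method to nilmanifolds of low dimension. All manifolds are connected and have no boundary.

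\subsection{The normalizer of the holonomy algebra}

Let $(M,g)$ be a pseudo-Riemannian manifold with Levi-Civita connection $\nabla$ and curvature $R$. The holonomy algebras $\frh_x$ form a parallel subbundle $\frh$ of $\End(TM)$. Hence their normalizers $\frn_x\subset\End(T_xM)$ form a parallel bundle $\frn$ of Lie algebras. For a Killing field $\xi$ we write
$$A_\xi=\nabla_\xi-\mathcal L_\xi .$$
This is a field of skew endomorphisms, and it acts as $\nabla_\xi$ on every $\xi$-invariant tensor. Its relation with holonomy goes back to Kostant \cite{Kostant}.

\begin{lemma}\label{lem:normalizer}
Let $\xi,\eta$ be complete Killing fields and $x\in M$.
\begin{itemize}
\item[i)] $A_\xi$ is a section of $\frn$.
\item[ii)] If $[\xi,\eta]=0$, then $R(\xi,\eta)=[A_\xi,A_\eta]$.
\item[iii)] If $g$ is not flat and $\frh_x\subset\frs\subset\frn_x$ for a simple Lie algebra $\frs$, then $\frh_x=\frs$.
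\end{itemize}
\end{lemma}

\begin{proof}
The bundle $\frh$ is parallel and invariant under isometries. So both $\nabla_\xi$ and $\mathcal L_\xi$ preserve its sections, which gives i). For ii), expand $R(\xi,\eta)=[\mathcal L_\xi+A_\xi,\mathcal L_\eta+A_\eta]$ and use $[\mathcal L_\xi,A_\eta]=A_{[\xi,\eta]}=0$. In iii), $\frh_x$ is a non-zero ideal of $\frs$.
\end{proof}

Now let $M=\Gamma\backslash G$ be a nilmanifold with Lie algebra $\frg$ and an invariant metric. Put $\Lambda(X)=\nabla_X\in\End(\frg)$ for $X\in\frg$, so that
$$R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]).$$
By \cite[Chapter X, \S4]{KN}, the holonomy algebra is
\begin{equation}\label{hol}
\frh=\operatorname{span}\big\{[\Lambda(X_1),[\dots,[\Lambda(X_k),R(X,Y)]\dots]]\ :\ k\geq0\big\}.
\end{equation}
In particular, $\Lambda(\frg)$ normalizes $\frh$. Suppose that $\Lambda(\frg)\subset\frh$. Then parallel transport along any path, written in an invariant frame, lies in the connected group $H$ with Lie algebra $\frh$. So in this case the full holonomy group of $M$ equals $H$.

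\subsection{Strongly non-nilpotent complex structures}

Let $J$ be a complex structure on $\frg$, and let $\mathfrak a_1(J)$ be the largest $J$-invariant subspace of the center. As in \cite{LU24}, $J$ is called \emph{strongly non-nilpotent} (SnN) if $\mathfrak a_1(J)=0$, and \emph{quasi-nilpotent} otherwise. The latter class contains the nilpotent complex structures.

The Levi-Civita connection of a pseudo-K\"ahler metric preserves types and has no torsion. Therefore,
\begin{equation}\label{mixed}
\nabla_{\bar Z}W=[\bar Z,W]^{1,0},\qquad \nabla_{Z}\bar W=[Z,\bar W]^{0,1},\qquad Z,W\in\frg^{1,0}.
\end{equation}
These formulas determine $\Lambda$, since the metric makes $\frg^{0,1}$ dual to $\frg^{1,0}$.

\begin{proposition}\label{prop:parallel}
For any invariant pseudo-K\"ahler metric, the elements of $\mathfrak a_1(J)$ are parallel vector fields.
\end{proposition}

\begin{proof}
If $X\in\mathfrak a_1(J)$, then $X^{1,0}$ and $X^{0,1}$ are central, so $\Lambda(X)=0$ by \eqref{mixed}. Hence $\nabla_YX=\nabla_XY+[Y,X]=0$ for all $Y\in\frg$.
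\end{proof}

By \cite[Theorem 5.1]{LU24}, an $8$-dimensional nilpotent Lie algebra with an SnN complex structure and a pseudo-K\"ahler metric has a basis of $(1,0)$-forms with
\begin{equation}\label{LU}
\begin{gathered}
d\omega^1=0,\qquad d\omega^2=\omega^{14}+\omega^{1\bar4},\\
d\omega^3=\omega^{12}+\omega^{1\bar2}-\omega^{2\bar1},\qquad
d\omega^4=i\,\omega^{1\bar3}-i\,\omega^{3\bar1},
\end{gathered}
\end{equation}
in which the fundamental form is
\begin{equation}\label{LUF}
F=ir\,\omega^{1\bar1}+is\,\omega^{4\bar4}+u(\omega^{1\bar2}-\omega^{2\bar1})
+v(\omega^{1\bar3}-\omega^{3\bar1})-s(\omega^{2\bar3}-\omega^{3\bar2}).
\end{equation}
Here $r,s,u,v\in\R$ and $rs\neq0$. This example first appeared in \cite{LU21}. If $\{Z_j\}$ is the basis dual to $\{\omega^j\}$, then
\begin{equation}\label{det}
\det\big(F(Z_j,\bar Z_k)\big)=-rs^3 .
\end{equation}

For later use we allow complex values of $r,s,u,v$ with $rs\neq0$. The form $F$ is still closed and non-degenerate, so it defines a complex bilinear metric on $\frg_\C$ for which \eqref{mixed} holds. Its holonomy algebra is understood as the complex span \eqref{hol}.

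\begin{lemma}\label{lem:sl4}
For all complex $r,s,u,v$ with $rs\neq0$, the holonomy algebra of \eqref{LU}--\eqref{LUF} is $\mathfrak{sl}(\frg^{1,0})$, and it contains $\Lambda(\frg_\C)$.
\end{lemma}

\begin{proof}
By \eqref{mixed} and \eqref{LU}, the operators $\Lambda(\bar Z_j)$ act on $\frg^{1,0}$ as
$$
\begin{aligned}
\Lambda(\bar Z_1)&=-\omega^2\otimes Z_3-i\,\omega^3\otimes Z_4, &\qquad
\Lambda(\bar Z_2)&=\omega^1\otimes Z_3,\\
\Lambda(\bar Z_3)&=i\,\omega^1\otimes Z_4, &
\Lambda(\bar Z_4)&=\omega^1\otimes Z_2 .
\end{aligned}
$$
The $\Lambda(Z_j)$ act on $\frg^{0,1}$ by the conjugate formulas, and on $\frg^{1,0}$ by minus the transposes of these. All of them are traceless, so $\Lambda(\frg_\C)$ and $\frh$ lie in $\mathfrak{sl}(\frg^{1,0})$.

Let $K=\langle Z_2,Z_3,Z_4\rangle$. Since $s\neq0$, the pairing between $K$ and $\bar K$ is non-degenerate. Thus $\frg^{1,0}=L\oplus K$, where $L$ is the line orthogonal to $\bar K$. The formulas above give
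$$\Lambda(\bar K)=\Hom(L,K),\qquad \Lambda(K)=\Hom(K,L).$$
These two spaces generate $\mathfrak{sl}(\frg^{1,0})$, so $\frh$ is an ideal of this simple algebra. Finally, $K\oplus\bar K$ is abelian. Hence $R(Z,\bar W)=[\Lambda(Z),\Lambda(\bar W)]$ for $Z,W\in K$, and $\frh\neq0$.
\end{proof}

\begin{theorem}\label{thm:dim8}
An invariant pseudo-K\"ahler metric of signature $(2p,2q)$ on a nilmanifold, with $2\leq p+q\leq4$, has holonomy $\SU(p,q)$ if and only if $J$ is SnN. In that case it is given by \eqref{LU}--\eqref{LUF}. The holonomy group is $\SU(2,2)$ if $rs<0$ and $\SU(3,1)\cong\SU(1,3)$ if $rs>0$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:parallel}. If $J$ is SnN, then $p+q=4$, because in lower dimensions a complex structure with a pseudo-K\"ahler metric is nilpotent \cite{CFU}. So Lemma~\ref{lem:sl4} applies. The Hermitian form is indefinite, as $Z_2$ is null, and its signature is read off from the sign of \eqref{det}.
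\end{proof}

\section{Compact manifolds with holonomy $\SU(p,q)$}\label{sec:SU}

\noindent Every term in \eqref{LU} contains $\omega^1$ or its conjugate. The nilmanifold is therefore, locally, a holomorphic family of flat fibres over a curve. The SnN condition says that no translation of the fibres is taken by $J$ to another translation. We now keep these two features and give up homogeneity. The outcome is the following result.

\begin{theorem}\label{thm:SU}
Let $p,q\geq1$ and $n=p+q\geq3$. For infinitely many $\gamma$, the product $\Sigma_\gamma\times T^{2n-2}$ of a closed orientable surface of genus $\gamma$ and a torus has a real-analytic metric of signature $(2p,2q)$ whose holonomy group is $\SU(p,q)$.
\end{theorem}

The proof has three steps. In Section~\ref{subsec:local} we compute the holonomy of a local model. In Section~\ref{subsec:global} we turn this computation into two conditions on a vector bundle over a compact curve. Bundles satisfying them are constructed in Section~\ref{subsec:families}.

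\subsection{The local model}\label{subsec:local}

Let $U\subset\C$ be a disc with coordinate $z$. Let $\tau(z)$ be a holomorphic symmetric $m\times m$ matrix, $m\geq1$, such that $Y=\operatorname{Im}\tau$ is invertible everywhere. On $U\times\R^m\times\R^m$, with coordinates $(z,x,y)$, consider the column of $1$-forms
$$\theta=dx+\tau\,dy .$$
Since $\theta-\bar\theta=2iY\,dy$, we have the structure equations
\begin{equation}\label{dtheta}
d\theta=dz\wedge B(\theta-\bar\theta),\qquad B=\frac1{2i}\,\tau'\,Y^{-1}.
\end{equation}
So $dz,\theta^1,\dots,\theta^m$ are the $(1,0)$-forms of a complex structure. For a nowhere vanishing real function $\rho$ on $U$, put
\begin{equation}\label{Flocal}
\begin{split}
F&=\frac i2\,\rho\,dz\wedge d\bar z+\sum_j dx^j\wedge dy^j\\
&=\frac i2\Big(\rho\,dz\wedge d\bar z+\sum_{j,k}(Y^{-1})_{jk}\,\theta^j\wedge\bar\theta^k\Big).
\end{split}
\end{equation}
The second equality uses the symmetry of $\tau$ and of $\tau Y^{-1}\bar\tau$. The first expression is closed and the second is a non-degenerate real $(1,1)$-form, so $F$ is pseudo-K\"ahler. We denote by $(p,q)$ the signature of $\operatorname{diag}(\rho,Y)$.

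\begin{proposition}\label{prop:local}
Suppose that $\rho=c\,|f|^2\det Y$, where $c\in\R\setminus\{0\}$ and $f$ is holomorphic without zeros. Then $\Psi=f\,dz\wedge\theta^1\wedge\dots\wedge\theta^m$ is parallel. If in addition
\begin{equation}\label{SnN}
\bigcap_{z\in U}\ker\tau'(z)=0,
\end{equation}
then the holonomy algebra is $\mathfrak{su}(p,q)$.
\end{proposition}

\begin{proof}
We work on the bundle of $(1,0)$-forms. It is the orthogonal sum of $L=\langle dz\rangle$ and $V=\langle\theta^1,\dots,\theta^m\rangle$. Up to a constant factor, its Hermitian product, linear in the first argument, is given by $\langle dz,dz\rangle=1/\rho$ and $\langle\theta^j,\theta^k\rangle=Y_{jk}$. We claim that
\begin{equation}\label{nabla}
\begin{split}
\nabla\theta^j&=\sum_kB_{jk}\,\big(dz\otimes\theta^k+\bar\theta^k\otimes dz\big),\\
\nabla dz&=-\partial\log|\rho|\otimes dz+\sum_{j,k}S_{jk}\,\theta^j\otimes\theta^k,
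\qquad S=\frac{1}{2i\rho}\,Y^{-1}\overline{\tau'}\,Y^{-1}.
\end{split}
\end{equation}
Here the first factor is the direction of differentiation. This connection is torsion-free by \eqref{dtheta} and the symmetry of $S$. It is compatible with $\langle dz,dz\rangle=1/\rho$. Compatibility with the other products amounts to
$$dY=BY\,dz+\overline{BY}\,d\bar z,\qquad \rho^{-1}B+Y\bar S=0,$$
and both identities follow from the definitions. This proves the claim.

Since $(\operatorname{tr}B)\,dz=\partial\log|\det Y|$, we get
$$\nabla\Psi=\big(df/f-\partial\log|\rho|+\partial\log|\det Y|\big)\otimes\Psi=0 .$$
In particular, $\frh\subset\mathfrak{su}(p,q)$.

We next show that $\frn\supset\mathfrak{su}(p,q)$. The skew-Hermitian endomorphisms that exchange $L$ and $V$ are the maps
$$T_v\,\alpha=\langle\alpha,dz\rangle\,v-\langle\alpha,v\rangle\,dz,\qquad v\in V.$$
Let $\xi$ be a constant vector field on $\R^m\times\R^m$. It is a complete Killing field preserving the coframe. By \eqref{nabla},
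$$A_\xi=T_v,\qquad v=\rho\sum_{j,k}S_{jk}\,\theta^j(\xi)\,\theta^k .$$
At a given point, $\theta(\xi)$ takes every value in $\C^m$. So these vectors $v$ fill a complex subspace $I$ of $V$. A form $\sum w_j\theta^j$ is orthogonal to $I$ if and only if every $A_\xi$ annihilates it. By \eqref{nabla} this means $w^TB=0$, that is, $\tau'(z)w=0$.

Now consider, at each point, the complex subspace
$$V'=\{v\in V:\ T_{\lambda v}\in\frn\ \text{ for all }\lambda\in\C\}.$$
It contains $I$ by Lemma~\ref{lem:normalizer}~i). The forms $\theta^j$ vanish on vectors tangent to the slice $U\times\{0\}$. Hence parallel transport inside this slice preserves $L$ and $V$. It takes $T_v$ to $T_{\mu\tilde v}$, where $\tilde v$ is the transport of $v$ and $\mu\neq0$ depends only on the path. As $\frn$ is parallel, $V'$ is a parallel subbundle of $V$ over the slice. So is its orthogonal $V''\subset V$.

Let $\sum w_j\theta^j$ be a section of $V''$. It is orthogonal to $I$, so $w^TB=0$, and its covariant derivative along the slice is $\sum dw_j\otimes\theta^j$. Thus the coefficient vectors of $V''$ form a subbundle of $U\times\C^m$ that is stable under ordinary differentiation. Such a subbundle is constant. Its fibre lies in $\ker\tau'(z)$ for every $z$, so $V''=0$ by \eqref{SnN}. Since $V$ is non-degenerate, $V'=V$.

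The complex span of the maps $T_v$ is $\Hom(L,V)\oplus\Hom(V,L)$, which generates $\mathfrak{sl}(L\oplus V)$. Therefore the $T_v$ generate $\mathfrak{su}(p,q)$, and $\mathfrak{su}(p,q)\subset\frn$.

It remains to see that the metric is not flat. By \eqref{SnN}, there is a point where $I$ contains some $v\neq0$. By Lemma~\ref{lem:normalizer}~ii), $[T_v,T_{iv}]$ is a curvature operator at that point. For $\alpha\in V$,
$$[T_v,T_{iv}]\,\alpha=\frac{2i}{\rho}\,\langle\alpha,v\rangle\,v,$$
which is non-zero for some $\alpha$. We conclude by Lemma~\ref{lem:normalizer}~iii).
\end{proof}

\subsection{Families of tori over a compact curve}\label{subsec:global}

Let $(W,\omega_W)$ be a real symplectic vector space of dimension $2m$, and let $\Sigma$ be a compact Riemann surface. By a \emph{family of signature $(a,b)$} we mean a holomorphic subbundle $\cH\subset\Sigma\times W^*_\C$ with the following property. Each fibre $\cH_z$ is the space of $(1,0)$-forms of a complex structure $J_z$ on $W$ that preserves $\omega_W$, and $\omega_W(\cdot,J_z\cdot)$ has signature $(2a,2b)$.

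\begin{proposition}\label{prop:global}
Let $\cH$ be a family of signature $(a,b)$ such that
\begin{itemize}
\item[i)] $\bigcap_{z\in\Sigma}\cH_z=0$,
\item[ii)] the holomorphic line bundle $K_\Sigma\otimes\det\cH$ is trivial.
\end{itemize}
Then, for any lattice $\Gamma\subset W$, the manifold $X=\Sigma\times W/\Gamma$ has a real-analytic metric with holonomy group $\SU(a+1,b)$, and another one with holonomy group $\SU(a,b+1)$.
\end{proposition}

\begin{proof}
Give $X$ the almost complex structure whose $(1,0)$-forms are $K_\Sigma\oplus\cH$. By ii), $K_\Sigma\otimes\det\cH$ has a holomorphic section $\Psi$ without zeros, which we regard as an $(m+1,0)$-form on $X$. For either choice of sign, the equation
$$\omega_\Sigma\wedge\omega_W^m=\pm\, i^{(m+1)^2}\,\Psi\wedge\bar\Psi$$
defines a nowhere vanishing real-analytic real $2$-form $\omega_\Sigma$ on $\Sigma$. Put $F=\omega_\Sigma+\omega_W$.

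Fix $z_0\in\Sigma$. The subspace $\cH_{z_0}\subset W^*_\C$ is Lagrangian, and real Lagrangian subspaces are Zariski dense among the complex ones. So there are linear Darboux coordinates $(x,y)$ on $W$ such that $\langle dy^1,\dots,dy^m\rangle$ is transverse to $\cH_{z_0}$. Over a small disc $U$ around $z_0$, the bundle $\cH$ then has a frame $\theta=dx+\tau(z)\,dy$ with $\tau$ holomorphic and symmetric. The matrix $Y=\operatorname{Im}\tau$ is invertible because $\cH_z$ contains no non-zero real form, and it has signature $(a,b)$ by \eqref{Flocal}.

We are thus in the setting of Section~\ref{subsec:local}. Writing $\Psi=f\,dz\wedge\theta^1\wedge\dots\wedge\theta^m$, the definition of $\omega_\Sigma$ gives $\rho=c\,|f|^2\det Y$ for a constant $c\neq0$. Hence the complex structure is integrable, $F$ is pseudo-K\"ahler and $\Psi$ is parallel. The holonomy group of $X$ is therefore contained in $\SU(a+1,b)$ or in $\SU(a,b+1)$, according to the chosen sign.

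Suppose that $\tau'(z)w=0$ for all $z\in U$. Then $w^T\theta$ is a fixed element of $W_\C^*$ that lies in $\cH_z$ for all $z\in U$. By analytic continuation it lies in $\cH_z$ for all $z\in\Sigma$, so $w=0$ by i). Thus \eqref{SnN} holds, and Proposition~\ref{prop:local} shows that the holonomy group is the whole special unitary group.
\end{proof}

\subsection{Construction of the families}\label{subsec:families}

The indefinite signature is used in the next result, since it allows the complex structures $J_z$ to move in a compact holomorphic family.

\begin{proposition}\label{prop:families}
Let $a\geq b\geq1$ and $k\geq1$. Every hyperelliptic curve of genus $2ka+1$ carries a family of signature $(a,b)$ satisfying both conditions of Proposition~\ref{prop:global}.
\end{proposition}

\begin{proof}
Take $W=\C^m$, $m=a+b$, with coordinates $v_1,\dots,v_m$, its standard Hermitian metric and its K\"ahler form $\omega_W$. Given a complex $b$-plane $P\subset\C^m$, let $J_P$ be multiplication by $i$ on $P^\perp$ and by $-i$ on $P$. Then $J_P$ preserves $\omega_W$, and $\omega_W(\cdot,J_P\cdot)$ has signature $(2a,2b)$. The $(1,0)$-forms of $J_P$ are
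\begin{equation}\label{HP}
\cH_P=\Big\{\sum\alpha_j\,dv_j:\ \alpha\in P^{0}\Big\}\oplus\Big\{\sum \beta_j\,d\bar v_j:\ \beta\in P\Big\},
\end{equation}
where $P^0\subset(\C^m)^*$ is the annihilator of $P$. This subspace depends holomorphically on $P$.

Write $a=d_1+\dots+d_b$ with all $d_j\geq1$, so that $\C^m=\bigoplus_j\C^{d_j+1}$. For $\zeta\in\mathbb P^1$, let $P_\zeta$ be the sum of the lines $[1:\zeta:\dots:\zeta^{d_j}]$ in these summands. The planes $P_\zeta$ have zero intersection and they span $\C^m$. By \eqref{HP}, $\bigcap_\zeta\cH_{P_\zeta}=0$.

As a bundle over $\mathbb P^1$ we have $P\cong\bigoplus_j\cO(-d_j)$. Since $P^0\cong(\C^m/P)^*$, both $P$ and $P^0$ have determinant $\cO(-a)$. Thus $\det\cH_P\cong\cO(-2a)$.

Let $\Sigma$ be hyperelliptic of genus $2ka+1$, with double cover $\pi\colon\Sigma\to\mathbb P^1$. Then $K_\Sigma\cong\pi^*\cO(2ka)$. Let $\cH$ be the pullback of $\cH_P$ by the composition of $\pi$ with $\zeta\mapsto\zeta^k$. This map is surjective, which gives i). Moreover, $\det\cH\cong\pi^*\cO(-2ka)\cong K_\Sigma^{-1}$, which gives ii).
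\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SU}]
Changing the sign of the metric if necessary, we may assume $p\geq q$. Take $(a,b)=(p-1,q)$ if $p>q$, and $(a,b)=(p,q-1)$ if $p=q$. Since $p+q\geq3$, in both cases $a\geq b\geq1$. Now apply Propositions~\ref{prop:global} and~\ref{prop:families}, with any $k\geq1$.
\end{proof}

\begin{remark}
{\rm For $a=b=1$, the structures $J_P$ form the twistor sphere of a flat $4$-torus. The resulting threefolds $\Sigma\times T^4$ are of the kind introduced by Calabi \cite{Calabi} and used by Fei \cite{Fei} in the study of the Strominger system. The smallest example above is $\Sigma_3\times T^4$, with holonomy $\SU(2,1)$.}
\end{remark}

\section{Hypersymplectic tori and the group $\SU(1,1)$}\label{sec:Sp}

\noindent The previous construction needs indefinite fibres, so it does not reach complex dimension two. Here we replace $\tau(z)$ and its conjugate by two real matrices that depend on separate variables. The group $\Sp(2n,\R)$ acts on $\R^{2n}\oplus(\R^{2n})^*$, endowed with its neutral metric.

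\begin{theorem}\label{thm:Sp}
For every $n\geq1$, the torus $T^{4n}$ has a real-analytic neutral metric with holonomy group $\Sp(2n,\R)$.
\end{theorem}

Locally, the metrics below are of the type given by the para-complex c-map \cite{CMMS}. For $n=1$ they belong to the neutral Gibbons-Hawking ansatz (see \cite{BGPPR}). What we add is a periodic choice of data for which the holonomy is full.

\begin{proof}
Use coordinates $s,t,x,y\in(\R/2\pi\mathbb Z)^n$. For small $\varepsilon>0$, consider the periodic symmetric matrices
$$
P(s)=\operatorname{Hess}\sum_j\big(\tfrac12s_j^2+\varepsilon\sin s_j\big),\qquad
Q(t)=\varepsilon\operatorname{Hess}\sum_{j\leq k}\cos(t_j+t_k).
$$
The matrix $G=P-Q=I+O(\varepsilon)$ is invertible, and we put $H=G^{-1}$. We write $P'(u)=\sum u_k\,\partial P/\partial s_k$ and $Q'(u)=\sum u_k\,\partial Q/\partial t_k$, also when $u$ is a column of $1$-forms.

Define columns of $1$-forms by
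$$\varphi=dy-P\,dx,\qquad \psi=dy-Q\,dx .$$
Since $\psi-\varphi=G\,dx$, the forms $ds,\varphi,dt,\psi$ are a global coframe. Let $E=\langle ds,\varphi\rangle$ and $E'=\langle dt,\psi\rangle$. We take the metric whose dual makes $E$ and $E'$ totally null and pairs them by
$$
\langle ds_j,dt_k\rangle=H_{jk},\qquad \langle\varphi_j,\psi_k\rangle=G_{jk},\qquad
\langle ds_j,\psi_k\rangle=\langle\varphi_j,dt_k\rangle=0 .
$$
We claim that its Levi-Civita connection is
\begin{equation}\label{nabla2}
\begin{split}
\nabla\begin{pmatrix}ds\\ \varphi\end{pmatrix}
&=\begin{pmatrix}-H\,dP& H\,Q'(H\varphi)\,H\\ P'(H\psi)& dP\,H\end{pmatrix}
\otimes\begin{pmatrix}ds\\ \varphi\end{pmatrix},\\[3pt]
\nabla\begin{pmatrix}dt\\ \psi\end{pmatrix}
&=\begin{pmatrix}H\,dQ& -H\,P'(H\psi)\,H\\ -Q'(H\varphi)& -dQ\,H\end{pmatrix}
\otimes\begin{pmatrix}dt\\ \psi\end{pmatrix}.
\end{split}
\end{equation}
Call the two matrices $\mathcal A$ and $\mathcal A'$, and let $D=\operatorname{diag}(H,G)$. From $dG=dP-dQ$ and $dH=-H\,dG\,H$ one gets $dD=\mathcal AD+D(\mathcal A')^T$, so the connection is metric.

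The derivatives of a Hessian are totally symmetric. Therefore the skew parts of $\nabla ds$ and $\nabla dt$ vanish, and
$$
\begin{aligned}
dP\,H\wedge\varphi+P'(H\psi)\wedge ds&=-dP\wedge H(\psi-\varphi)=d\varphi,\\
-dQ\,H\wedge\psi-Q'(H\varphi)\wedge dt&=-dQ\wedge H(\psi-\varphi)=d\psi .
\end{aligned}
$$
So the connection is torsion-free, and the claim follows.

The bundles $E$ and $E'\cong E^*$ are parallel, and $\mathcal A$ takes values in $\mathfrak{sp}(2n,\R)$. Hence the holonomy group is contained in $\Sp(2n,\R)$. From now on we represent skew endomorphisms preserving $E$ and $E'$ by their action on the coframe $(ds,\varphi)$. For a symmetric matrix $S$, put
$$U_S=\begin{pmatrix}0&S\\0&0\end{pmatrix},\qquad L_S=\begin{pmatrix}0&0\\S&0\end{pmatrix}.$$

The constant vector fields $\xi$ in the variables $x,y$ are commuting Killing fields that preserve the coframe. At a given point, $H\varphi(\xi)$ and $H\psi(\xi)$ can be prescribed independently. By \eqref{nabla2}, the matrices $L_{P'(u)}$ and $U_{HQ'(u)H}$ are therefore of the form $A_\xi$, for every $u\in\R^n$. In particular, they belong to $\frn$.

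We restrict to the subtorus $s=x=y=0$ and take $u=(1,\dots,1)$. The pullback of $\mathcal A$ to this subtorus vanishes, so along it $\frn$ is independent of $t$. Since $P'(u)=-\varepsilon I$ at $s=0$, we get $L_I\in\frn$. Moreover,
$$Q'(u)=2\varepsilon\sum_{j\leq k}\sin(t_j+t_k)\,(e_j+e_k)(e_j+e_k)^T .$$
The functions $\sin(t_j+t_k)$ are linearly independent, and the matrices that they multiply form a basis of the symmetric matrices. So we can fix finitely many values of $t$ at which the matrices $\varepsilon^{-1}Q'(u)$ form a basis. For small $\varepsilon$ the same is true of $\varepsilon^{-1}HQ'(u)H$. Thus $U_S\in\frn$ for every $S$.

It follows that $[L_I,[L_I,U_S]]=-2L_S$ lies in $\frn$ for every $S$. The $U_S$ and the $L_S$ generate $\mathfrak{sp}(2n,\R)$, so $\mathfrak{sp}(2n,\R)\subset\frn$. Finally, $[L_I,U_S]\neq0$ for $S\neq0$, so the metric is not flat by Lemma~\ref{lem:normalizer}~ii). Part iii) of that lemma finishes the proof.
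\end{proof}

\begin{corollary}\label{cor:SU11}
The torus $T^4$ has a neutral metric with holonomy group $\SU(1,1)$.
\end{corollary}

\begin{proof}
For $n=1$, the holonomy representation is $\R^2\otimes\R^2$ with the product of the two area forms, and $\Sp(2,\R)$ acts on the first factor. A rotation by a right angle in the second factor is an orthogonal complex structure commuting with this action. So the holonomy group is a connected simple $3$-dimensional subgroup of $\mathrm U(1,1)$, and it must be $\SU(1,1)$.
\end{proof}

\section{Nilmanifolds with exceptional holonomy}\label{sec:Spin}

\noindent In this section we return to the equations \eqref{LU} and deform their split real form. For $\varepsilon\in\R$, let $\frg_\varepsilon$ be defined by $de^1=de^2=de^3=0$ and
\begin{equation}\label{geps}
\left\{
\begin{aligned}
de^4&=e^{13},\qquad de^5=e^{23},\\
de^6&=e^{14}+e^{15}+e^{24}+\varepsilon\,e^{23},\\
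de^7&=e^{15}+e^{24}+e^{25}+2\varepsilon\,e^{12},\\
de^8&=e^{17}+e^{26}+\varepsilon\,(e^{25}+2\,e^{34}).
\end{aligned}
\right.
\end{equation}
The only non-closed monomials on the right-hand side are $e^{15},e^{24},e^{17},e^{26}$. They satisfy
$$d(e^{24})=-d(e^{15})=e^{123},\qquad d(e^{26})=-d(e^{17})=e^{124}+e^{125}.$$
Thus $d^2=0$, and $\frg_\varepsilon$ is a nilpotent Lie algebra. For rational $\varepsilon$ it is the Lie algebra of a compact nilmanifold $M_\varepsilon$, by Malcev's theorem \cite{Malcev}.

We introduce the basis
$$
\begin{aligned}
(x^1,x^2,x^3,x^4)&=(e^1,\ e^4,\ e^6,\ e^8+e^3),\\
(y^1,y^2,y^3,y^4)&=\big(e^2,\ -e^7,\ e^5,\ \tfrac12(e^8-e^3)\big),
\end{aligned}
$$
and the neutral metric $g=\sum_jx^jy^j$.

\begin{theorem}\label{thm:Spin}
For every rational $\varepsilon\neq0$ close enough to $0$, the nilmanifold $(M_\varepsilon,g)$ has holonomy group $\Spin(4,3)$.
\end{theorem}

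The proof uses the forms
$$
F=\sum_jx^j\wedge y^j=e^{12}+e^{38}-e^{47}-e^{56},\qquad
\Phi=\tfrac12F^2+2\,x^{1234}+2\,y^{1234}.
$$
Over $\C$, put $z^1=4x^1$, $\bar z^1=-\frac i2y^1$, and $z^j=x^j$, $\bar z^j=-2i\,y^j$ for $j\geq2$. Then $F=\frac i2\sum z^j\wedge\bar z^j$ and $\Phi=\frac12F^2+\frac12(z^{1234}+\bar z^{1234})$. This is the usual Cayley form, and $g$ is a multiple of its metric. The stabilizer $\frs\subset\mathfrak{so}(4,4)$ of $\Phi$ is therefore a real form of $\mathfrak{spin}(7,\C)$. It contains $\mathfrak{sl}(4,\R)$, so it is the split form $\mathfrak{spin}(4,3)$.

We need two standard facts (see \cite{Bryant,Fernandez}). First, $d\Phi=0$ implies $\nabla\Phi=0$. This expresses the injectivity of a linear map on the space of intrinsic torsions, so it holds for every real form. Second, the complex $2$-forms orthogonal to $\frs$ make up the space
$$
\textstyle\bigwedge^2_7=\C F\oplus\operatorname{span}_\C\{x^{ij}-y^{kl}:\ (i,j,k,l)\text{ an even permutation of }(1,2,3,4)\},
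$$
on which $\frs_\C$ acts as $\mathfrak{so}(7,\C)$. The two summands are non-degenerate, and they are irreducible under $\mathfrak{sl}(4,\C)\cong\mathfrak{so}(6,\C)$.

\begin{lemma}\label{lem:closed}
The form $\Phi$ is closed for every $\varepsilon$. If $\varepsilon\neq0$, then $\bigwedge^2_7$ contains no non-zero closed form.
\end{lemma}

\begin{proof}
From \eqref{geps} we obtain
$$
\begin{aligned}
d(e^{38})&=e^{137}+e^{236}+\varepsilon\,e^{235},\\
d(e^{47})&=e^{137}+e^{145}+e^{245}-2\varepsilon\,e^{124},\\
d(e^{56})&=e^{236}-e^{145}-e^{245}-\varepsilon\,e^{235}.
\end{aligned}
$$
Hence $dF=2\varepsilon\,(e^{124}+e^{235})$. Moreover, $x^{1234}=e^{146}\wedge(e^8+e^3)$ and $y^{1234}=\frac12e^{257}\wedge(e^8-e^3)$, so
$$
\begin{gathered}
F\wedge dF=2\varepsilon\,(e^{23457}-e^{12348}-e^{12456}),\\
d(x^{1234})=\varepsilon\,(e^{12348}+e^{12456}),\qquad d(y^{1234})=-\varepsilon\,e^{23457}.
\end{gathered}
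$$
This gives $d\Phi=0$.

Let now $\sigma=k_0F+\sum_{i<j}k_{ij}(x^{ij}-y^{kl})$ be closed. Write $\sigma=\alpha\wedge e^8+\sigma_0$, where $\alpha$ and $\sigma_0$ do not involve $e^8$. Then
$$\alpha=k_{14}e^1-\tfrac12k_{23}e^2+k_0e^3+k_{24}e^4-\tfrac12k_{12}e^5+k_{34}e^6-\tfrac12k_{13}e^7 .$$
Since $e^8$ does not occur on the right-hand side of \eqref{geps}, we must have $d\alpha=0$. The forms $de^4,\dots,de^7$ are linearly independent, so $k_{12}=k_{13}=k_{24}=k_{34}=0$. We are left with
$$\sigma=k_0F+k_{14}\,(e^{18}+e^{13}-e^{57})+k_{23}\,\big(e^{46}-\tfrac12e^{28}+\tfrac12e^{23}\big).$$
The coefficients of $e^{126}$ and $e^{136}$ in $d\sigma$ are $-k_{14}$ and $k_{23}$, so both vanish. Finally, $k_0\,dF=0$ forces $k_0=0$ when $\varepsilon\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Spin}]
Denote by $\Lambda_\varepsilon$ the connection map and by $\frh_\varepsilon$ the complexified holonomy algebra. By Lemma~\ref{lem:closed}, $\Phi$ is parallel. Hence $\Lambda_\varepsilon(\frg_\varepsilon)\subset\frs$ and $\frh_\varepsilon\subset\frs_\C$. It suffices to show that $\frh_\varepsilon=\frs_\C$.

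We start with $\varepsilon=0$. Choose $c\in\C$ with $c^3=2i$. The substitution
$$
(e^1,\dots,e^8)=\big(c\,\omega^1,\ c\,\omega^{\bar1},\ \omega^4+\omega^{\bar4},\ c\,\omega^2,\ c\,\omega^{\bar2},\ c^2\omega^3,\ c^2\omega^{\bar3},\ \omega^4-\omega^{\bar4}\big)
$$
identifies $\frg_0\otimes\C$ with the complexification of \eqref{LU}. The $x^j$ become $(1,0)$-forms, the $y^j$ become $(0,1)$-forms, and $F$ becomes \eqref{LUF} with $r=-ic^2$, $s=2i$ and $u=v=0$. Thus $\frh_0=\mathfrak{sl}(4,\C)$ by Lemma~\ref{lem:sl4}.

By \eqref{hol}, there are $15$ elements of $\frh_\varepsilon$ that depend polynomially on $\varepsilon$ and form a basis of $\frh_0$ at $\varepsilon=0$. In particular, $\dim\frh_\varepsilon\geq15$ for small $\varepsilon$. Moreover, any limit, as $\varepsilon\to0$, of proper non-zero $\frh_\varepsilon$-invariant subspaces of $\bigwedge^2_7$ is $\frh_0$-invariant. Such a limit is $\C F$ or its orthogonal complement. By compactness of the Grassmannians, the following holds for small $\varepsilon$:
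\begin{itemize}
\item[$(*)$] every proper non-zero $\frh_\varepsilon$-invariant subspace of $\bigwedge^2_7$ is non-degenerate and has dimension $1$ or $6$.
\end{itemize}

Fix such an $\varepsilon\neq0$, and suppose that $\frh_\varepsilon$ acts reducibly on $\bigwedge^2_7$. By $(*)$ it preserves a non-degenerate line. It annihilates this line, since it acts by skew maps. So the space $N\subset\bigwedge^2_7$ of forms annihilated by $\frh_\varepsilon$ is non-zero. If $\dim N\geq6$, then $\frh_\varepsilon=0$, which is false. Hence $N$ is a non-degenerate line, again by $(*)$.

The skew maps $\Lambda_\varepsilon(X)$ normalize $\frh_\varepsilon$. They therefore preserve $N$, and so they annihilate it. A generator of $N$ is then an invariant parallel $2$-form. In particular it is closed, which contradicts Lemma~\ref{lem:closed}.

Consequently, $\frh_\varepsilon$ is an irreducible subalgebra of $\mathfrak{so}(7,\C)$. Such a subalgebra is semisimple, and it is simple because $7$ is prime. The simple Lie algebras with an irreducible orthogonal representation of dimension $7$ are $\mathfrak{sl}(2,\C)$, the exceptional algebra of type $\Gtwo$, and $\mathfrak{so}(7,\C)$. Only the last one has dimension at least $15$.
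\end{proof}

\begin{corollary}\label{cor:complex}
There are compact nilmanifolds with holonomy group $\Spin(7,\C)\subset\mathrm{SO}(8,8)$, and with holonomy group $\Gtwo^\C\subset\mathrm{SO}(7,7)$.
\end{corollary}

\begin{proof}
Let $\frg$ be a nilpotent Lie algebra with a rational structure and a metric $g$ such that $\Lambda(\frg)\subset\frh$. Regard $\frg_\C$ as a real Lie algebra. It again has a rational structure, and we endow it with the real part of the complex bilinear extension of $g$. By the Koszul formula, its connection map and its curvature are the complex multilinear extensions of $\Lambda$ and $R$. By \eqref{hol}, its holonomy algebra is $\frh\oplus i\frh$, and this algebra contains the image of the connection map.

We apply this to Theorem~\ref{thm:Spin} and to the invariant metrics with holonomy $\Gtwo^*$ that Fino and Luj\'an \cite{FL} constructed on a compact $7$-dimensional nilmanifold. In the second case $\Lambda(\frg)\subset\frh$ because the Lie algebra of $\Gtwo^*$ is its own normalizer in $\mathfrak{so}(4,3)$.
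\end{proof}

Table~\ref{tab} lists the non-compact groups that have now been realized. Together with the positive definite results of \cite{Yau,Beauville,Joyce}, it yields our final statement.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Holonomy group & Compact manifold & Reference\\
\hline\hline
$\SU(p,q)$, $pq\neq0$, $p+q\geq3$ & $\Sigma_\gamma\times T^{2(p+q-1)}$ & Theorem~\ref{thm:SU}\\
$\SU(1,1)$ & $T^4$ & Corollary~\ref{cor:SU11}\\
$\Sp(2n,\R)$, $n\geq1$ & $T^{4n}$ & Theorem~\ref{thm:Sp}\\
$\Gtwo^*$ & nilmanifold & \cite{FL}\\
$\Spin(4,3)$ & nilmanifold & Theorem~\ref{thm:Spin}\\
$\Gtwo^\C$, $\Spin(7,\C)$ & nilmanifolds & Corollary~\ref{cor:complex}\\
\hline
\end{tabular}
\medskip
\caption{Compact realizations in indefinite signature}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Every group in the list \eqref{list}, except possibly $\Sp(p,q)$ with $pq\neq0$, is the holonomy group of a compact pseudo-Riemannian manifold.
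\end{theorem}

By Proposition~\ref{prop:parallel}, an invariant pseudo-hyperk\"ahler structure with holonomy $\Sp(p,q)$ on a nilmanifold would require an SnN complex structure carrying a complex symplectic form. There is no such structure in dimension eight (see \cite[Section 5]{LU24}). The following question remains: \emph{is $\Sp(p,q)$ the holonomy group of a compact pseudo-Riemannian manifold for some $p,q\geq1$?}

\end{document}
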